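# Exact tricritical Ising points of bosons in a tilted optical superlattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional Bose–Hubbard model with a linear tilt and a period-two superlattice. Earlier numerical work assigned the transition at the two-site tunnelling resonance to the tricritical Ising class and left the broken symmetry unidentified. We show that the symmetry of that model is broken in a $\mathbb Z_4$ pattern, and that its period-four order cannot become critical in any unitary conformal theory with central charge $c<1$. We then construct two tricritical Ising points analytically. The first occurs at the same resonance, for every integer filling, when alternate bonds are weak. The second needs only uniform tunnelling and unit filling, and occurs at a larger tilt. At both points the leading effective Hamiltonian is exactly the integrable golden chain, with $c=7/10$. We also obtain the adjoining first-order lines in closed form.

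## I. Introduction

A Mott insulator in a tilted optical lattice acts as a constrained spin chain when the energy drop per site $E$ is resonant with the on-site interaction $U$. For $E=U$ this chain has an Ising transition [1], which has been studied experimentally [2]. Tunnelling over $n$ sites at $E=U/n$ has also been observed [3].

Buyskikh *et al.* [4,5] showed that a small superlattice offset turns the $E=U/2$ resonance into two coupled constrained chains. From tensor-network calculations they concluded that the transition to period-four order is tricritical Ising. Their estimate of the central charge was $c\approx0.7$–$0.8$. They tuned one parameter, although a tricritical point generically needs two, and they left open which symmetry is broken.

Tricritical Ising points are established in other bosonic settings. The hard-boson model of Fendley, Sengupta and Sachdev [6] has an integrable one, inherited from interacting hard squares [7] and equivalent to the golden chain of Fibonacci anyons [8,9]. It requires a strong second-neighbour attraction, which the tilted lattice of Ref. [1] lacks. The dimerized extended Bose–Hubbard chain [10] and Rydberg arrays [11] have tricritical points due to off-site interactions, and a numerically located one has recently been probed in a Rydberg experiment [12].

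Here we show that a tilted superlattice reaches the integrable point with on-site interactions alone. We obtain three results.

1. The period-four transition of the model in Refs. [4,5] cannot be tricritical Ising.
2. At the same resonance with weakly linked double wells, the effective Hamiltonian is the model of Ref. [6]. For every integer filling, a suitable offset brings it exactly to its tricritical point.
3. The Bose–Hubbard Hamiltonian of Refs. [4,5] itself, with uniform tunnelling and unit filling, reaches that point near $E=5U/2$.

"Exact" refers to the leading effective Hamiltonian, as in Refs. [1,4]. We take the exact solution of the hard-boson model from the literature; the reductions to it are new. All decimal values below are evaluations of closed formulas.

Section II derives the resonant models, and Sec. III reduces them to chains of hard dimers. Section IV treats the phase transitions, and Sec. V gives a summary and outlook. The Appendix proves two inequalities.

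## II. The spin models

We consider

$$
H=-\sum_i J_{i,i+1}\big(b_i^\dagger b_{i+1}+\text{h.c.}\big)+\frac U2\sum_i n_i(n_i-1)-\sum_i\Big[Ei+(-1)^i\frac\mu2\Big]n_i . \tag{1}
$$

Sites $(2j,2j+1)$ form *cell* $j$, and the bond between cells $j$ and $j+1$ is *link* $j$. Inside a cell the tunnelling is $J_1$ and the potential drops by $xU=E-\mu$. On a link the tunnelling is $J_2=rJ_1$ and the drop is $yU=E+\mu$. References [4,5] have $r=1$.

We use degenerate perturbation theory [13]. Let a finite system have Hamiltonian $H_0+\epsilon H_1+\epsilon^2H_2$, and let $\Pi$ project on an eigenspace of $H_0$ with energy $E_0$. Up to $O(\epsilon^3)$, this eigenspace is governed by

$$
\epsilon\,\Pi H_1\Pi+\epsilon^2\,\Pi\Big[H_2+H_1\frac{1-\Pi}{E_0-H_0}H_1\Big]\Pi . \tag{2}
$$

If the first-order term is nonzero, the second-order term is further projected on its eigenspaces. We let $\epsilon\to0$ before taking the thermodynamic limit, and place the resulting bulk Hamiltonian on a ring. Ground states always refer to the resonantly connected subspace.

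Consider a bond with occupations $(a,b)$ and drop $z$, or three sites $(a,m,b)$ with successive drops $z,z'$. The energy costs of one or two hops, in units of $U$, are as follows.

| Type | Final state | Cost |
|---|---|---|
| one hop | $(a\mp1,b\pm1)$ | $1\pm(b-a-z)$ |
| I | $(a\mp2,b\pm2)$ | $4\pm2(b-a-z)$ |
| II | $(a\mp1,m,b\pm1)$ | $1\pm(b-a-z-z')$ |
| III | $(a\mp1,m\pm2,b\mp1)$ | $3\pm(2m-a-b-z+z')$ |

There are two further second-order processes. The first consists of two nonresonant hops on disjoint bonds with zero total cost. Its two orderings have opposite denominators and cancel. The second is a hop followed by its reverse. It shifts the energy of a bond with tunnelling $J$ by $e_z(a,b)J^2/U$, where

$$
e_z(a,b)=-\frac{a(b+1)}{b-a+1-z}-\frac{b(a+1)}{a-b+1+z} \tag{3}
$$

and resonant hops are omitted.

### A. $E=U/2$ regime

Take integer filling $\nu\ge1$ and write $q=\nu(\nu+1)$. Set $2E=U-\delta J_1^2/U$, so that to leading order $x=\tfrac12-\mu/U$ and $y=1-x$. Assume $0<x<1$ and $x\ne\tfrac12$. Single hops and processes I and III then have non-integer costs and are never resonant.

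Process II moves a boson from $i$ to $i+2$ resonantly if $n_i=n_{i+2}$, and back if $n_{i+2}=n_i+2$. Following Ref. [4], we write

$$
n_i=\nu-s_i+s_{i-2},\qquad s_i\in\{0,1\},\qquad s_is_{i+2}=0 . \tag{4}
$$

In these states the first condition means $s_{i-2}=s_i=s_{i+2}=0$, and the second means $s_i=1$. The resonant moves are therefore exactly the spin flips $\sigma_i^x$ that respect the constraint.

Let the intermediate site hold $m$ bosons and let the first bond have drop $z$. Adding the two orderings gives the flip amplitude in units of $J_1J_2/U$:

$$
t_z(m)=-\sqrt q\Big[\frac{m+1}{m-\nu+1-z}+\frac{m}{\nu-m+z}\Big]
=-\frac{\sqrt q\,(\nu+z)}{(m-\nu+1-z)(\nu-m+z)} . \tag{5}
$$

In units of $J_1^2/U$, the spin model is

$$
\begin{aligned}
H_{\rm s}={}&\delta\sum_i s_i+\sum_j\big[e_x(n_{2j},n_{2j+1})+r^2e_y(n_{2j+1},n_{2j+2})\big]\\
&+r\sum_j\big[t_x(n_{2j+1})\,\sigma^x_{2j}+t_y(n_{2j+2})\,\sigma^x_{2j+1}\big].
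\end{aligned} \tag{6}
$$

For $\nu=r=1$ and $x\to\tfrac12$ it becomes, up to a constant,

$$
H_{\rm s}^0=\sum_i\Big[\Big(\delta+\frac{272}{15}\Big)s_i-\frac{64}{5}(s_is_{i+1}+s_is_{i+3})-2\sqrt2\,(3-4s_{i-1}-4s_{i+1})\,\sigma_i^x\Big]. \tag{7}
$$

After $\sigma^x\to-\sigma^x$, this is twice the Hamiltonian $H_{U/2}$ of Ref. [4], with the field $\lambda$ in that Hamiltonian equal to $\delta/2$.

### B. $E=5U/2$ regime

Now take unit filling and $J_1=J_2=J$. For an angle $0<\theta<\pi/2$, set

$$
E-\mu=U-\kappa J,\qquad 2\mu=3U+2\sqrt2\,J\tan\theta-\delta\frac{J^2}{U},\qquad \kappa=\sqrt2(\cot\theta-\tan\theta). \tag{8}
$$

To leading order $x=1$ and $y=4$. Consider the states built from single cells $(1,1)$ or $(0,2)$ and from pairs of cells $(1,0\,|\,3,0)$. A link then has occupations $(0,3)$, or $(a,b)$ with $a\le2$ and $b\le1$. The table shows that this space is closed through second order:

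- **One hop.** In a cell only $(1,1)\leftrightarrow(0,2)$ is resonant. A link would need $b-a=3$ with $a\ge1$, or $b-a=5$. Neither occurs.
- **Type I.** A cell would need $b-a=-1$ with $a\ge2$, or $b-a=3$. A link would need $b-a=2$ or $6$. None occurs.
- **Type II.** This needs $b-a=4$ or $6$, but no site holds more than three bosons.
- **Type III, centred on the right site of a cell.** This needs $(a,m,b)=(3,0,3)$ or $(0,2,4)$. Neither occurs.
- **Type III, centred on the left site of a cell.** Only $(1,1,1)\leftrightarrow(0,3,0)$ is resonant.

The single off-diagonal process at second order is thus $(1,1\,|\,1,1)\leftrightarrow(1,0\,|\,3,0)$. It resembles the move $101\leftrightarrow020$ used to simulate gauge theories [14]. Its two intermediate states cost $2U$ and $-3U$, so its amplitude is

$$
-\sqrt6\Big(\frac12-\frac13\Big)\frac{J^2}{U}=-\frac{J^2}{\sqrt6\,U}. \tag{9}
$$

## III. Microscopic picture

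We will find that both regimes have the same low-energy structure. Each cell is in one of three states $A,P,Q$, and $P$ and $Q$ occur only as adjacent pairs $PQ$, which we call dimers. Let $d_j=1$ if a dimer covers link $j$, so that $d_jd_{j+1}=0$.

Suppose that $AA\leftrightarrow PQ$ has amplitude $\pm w$, that a dimer costs $\Delta_0$, and that adjacent cells $C,C'$ contribute an energy $\varepsilon_{CC'}$. On a ring of $L$ cells with $N$ dimers, let $N_2=\sum_jd_jd_{j+2}$. The links $PQ$, $QP$, $AP$, $QA$ and $AA$ then occur $N$, $N_2$, $N-N_2$, $N-N_2$ and $L-3N+N_2$ times, respectively. Up to a constant, the Hamiltonian is

$$
H_{\rm d}=\sum_j\big(-w\,\tau_j^x+\Delta\,d_j+V\,d_jd_{j+2}\big), \tag{10}
$$

$$
V=\varepsilon_{QP}-\varepsilon_{QA}-\varepsilon_{AP}+\varepsilon_{AA},\qquad
\Delta=\Delta_0+\varepsilon_{AP}+\varepsilon_{PQ}+\varepsilon_{QA}-3\varepsilon_{AA}. \tag{11}
$$

Here $\tau_j^x$ flips $d_j$ subject to the constraint. Conjugation by $(-1)^N$ reverses the sign of $w$, so we take $w>0$. Equation (10) is the model of Ref. [6]. We now compute its couplings.

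### A. $E=U/2$ regime

Let $J_1/U\ll r\ll1$ and $0.36\le x<1$, and put

$$
\delta=g+r^2\delta',\qquad g=\frac{2}{1-x^2}. \tag{12}
$$

At fixed particle number, $\sum_is_i=\tfrac12\sum_in_i(n_i+1)+\text{const}$. The $r=0$ part of Eq. (6) is therefore, up to a constant, a sum of cell energies

$$
f(a,b)=e_x(a,b)+\frac g2\big[a(a+1)+b(b+1)\big]. \tag{13}
$$

Equation (3) gives $f(a,a)=0$. Part 1 of the Appendix shows that the sum is positive as soon as one cell has $a\neq b$, with a gap independent of system size.

The ground states thus have $s_{2j}=s_{2j+1}\equiv d_j$. Their cells are

$$
A=(\nu,\nu),\qquad P=(\nu-1,\nu-1),\qquad Q=(\nu+1,\nu+1).
$$

A single spin flip leaves this manifold, so nothing happens at order $r$. At order $r^2$ the second flip must act on the same spin or on its partner. Both flips require $d_{j-1}=d_{j+1}=0$.

The two intermediate states cost $D_1=f(\nu-1,\nu)+f(\nu+1,\nu)$ and $D_2=f(\nu,\nu-1)+f(\nu,\nu+1)$, independently of all other cells. Explicitly,

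$$
D_{1,2}=\frac{X\pm Y}{(1-x^2)(4-x^2)},\qquad X=12q+10-4x^2,\qquad Y=\frac{4(2\nu+1)(1-x^2)}{x}. \tag{14}
$$

The amplitudes we need from Eq. (5) are

$$
t_z(\nu)=-\frac{\sqrt q(\nu+z)}{xy},\qquad t_x(\nu-1)=\frac{\sqrt q(\nu+x)}{x(1+x)},\qquad t_y(\nu+1)=\frac{\sqrt q(\nu+y)}{x(1+x)}.
$$

In units of $J_2^2/U$ we obtain Eq. (10) with $\Delta_0=2\delta'$ and

$$
w=-\frac{t_x(\nu)\,t_y(\nu+1)}{D_1}-\frac{t_y(\nu)\,t_x(\nu-1)}{D_2}
=\frac{2q(q+xy)(4-x^2)X}{x^2(X^2-Y^2)} . \tag{15}
$$

The link energies are

$$
\begin{aligned}
\varepsilon_{AA}&=e_y(\nu,\nu)-\frac{t_x(\nu)^2}{D_1}-\frac{t_y(\nu)^2}{D_2},\\
\varepsilon_{PQ}&=e_y(\nu-1,\nu+1)-\frac{t_y(\nu+1)^2}{D_1}-\frac{t_x(\nu-1)^2}{D_2},\\
\varepsilon_{AP}&=e_y(\nu,\nu-1),\quad \varepsilon_{QA}=e_y(\nu+1,\nu),\quad \varepsilon_{QP}=e_y(\nu+1,\nu-1).
\end{aligned} \tag{16}
$$

The $e_y$ terms contribute $-v$ to $V$, where

$$
v=\frac qx+\frac{2q+1}{1-x}-\frac{2q-1}{3-x}+\frac{q-2}{4-x}.
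$$

Combining these results gives $-V/w=\rho_1+\rho_2$, with

$$
\rho_1=\frac{1+x}{1-x}\Big[1+\frac{1-2x}{2(q+xy)}\Big(1-2x+\frac{(2\nu+1)Y}{X}\Big)\Big],\qquad
\rho_2=\frac{x^2\,v\,(X-Y^2/X)}{2(4-x^2)\,q\,(q+xy)} . \tag{17}
$$

The offset therefore sets $V/w$, while the tilt sets $\Delta$ independently.

### B. $E=5U/2$ regime

At order $J$, a cell outside a dimer has the Hamiltonian

$$
J\begin{pmatrix}0&-\sqrt2\\-\sqrt2&\kappa\end{pmatrix}
$$

in the basis $(1,1),(0,2)$. Its eigenvalues are $-\sqrt2J\tan\theta$ and $\sqrt2J\cot\theta$. The lower eigenstate is

$$
|A\rangle=\cos\theta\,|1,1\rangle+\sin\theta\,|0,2\rangle .
$$

By Eq. (8), a dimer with $P=(1,0)$ and $Q=(3,0)$ has energy $-2\sqrt2J\tan\theta$ at this order, the same as $AA$. All dimer configurations are thus degenerate, with a gap of order $J$ above them. It remains to project the second-order terms on these configurations.

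Write $p=\sin^2\theta$ and use units of $J^2/U$. Equation (9) gives $w=(1-p)/\sqrt6$. The shifts inside a cell are $e_1(1,1)=-1$, $e_1(0,2)=0$ and $e_1(1,0)=e_1(3,0)=1$, so $\Delta_0=\delta+4-2p$. The link shifts are:

| $(a,b)$ | $(0,0)$ | $(0,1)$ | $(1,0)$ | $(1,1)$ | $(2,0)$ | $(2,1)$ | $(0,3)$ |
|---|---|---|---|---|---|---|---|
| $e_4(a,b)$ | $0$ | $-1/4$ | $1/4$ | $4/15$ | $2/5$ | $1/2$ | $-3/2$ |

Averaging over $|A\rangle$ gives

$$
\begin{aligned}
&\varepsilon_{PQ}=-\tfrac32,\qquad \varepsilon_{QP}=-\tfrac14,\qquad \varepsilon_{QA}=-\tfrac14(1-p),\qquad \varepsilon_{AP}=\tfrac4{15}(1-p)+\tfrac12p,\\
&\varepsilon_{AA}=\tfrac4{15}(1-p)^2+\tfrac34p(1-p)+\tfrac25p^2 .
\end{aligned}
$$

We again arrive at Eq. (10), now with

$$
w=\frac{1-p}{\sqrt6},\qquad V=-\frac{p(16+5p)}{60},\qquad \Delta=\delta+\frac{103}{60}-\frac{13p}{6}+\frac{p^2}{4}. \tag{18}
$$

Hybridization inside the cells generates the attraction and also weakens the flips. As $p$ runs from $0$ to $1$, the ratio $V/w$ decreases monotonically from $0$ to $-\infty$.

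## IV. Phase transition analysis

We first recall the exact results for Eq. (10) [6,7]. The model is integrable on the lines

$$
\Delta=\frac{w^2}{V}-V . \tag{19}
$$

Let $\varphi=(1+\sqrt5)/2$. For $V/w<-\varphi^{5/2}$, Eq. (19) is the exact first-order boundary between the disordered phase and the phase with dimers on alternate links. This boundary ends at

$$
V/w=-\varphi^{5/2}\approx-3.3302,\qquad \Delta/w=\varphi^{5/2}-\varphi^{-5/2}, \tag{20}
$$

which is a tricritical Ising point with $c=7/10$. Beyond it the boundary continues as an Ising line, which does not obey Eq. (19).

At the point (20), $H_{\rm d}=-w\varphi^{3/2}\sum_j\mathcal P_j+\text{const}$, where

$$
\mathcal P_j=d_{j-1}d_{j+1}+(1-d_{j-1})(1-d_{j+1})\big[\varphi^{-2}d_j+\varphi^{-1}(1-d_j)+\varphi^{-3/2}\tau_j^x\big].
$$

These are the projectors of the golden chain [8], with $d_j=1$ labelling the trivial anyon.

### A. $E=U/2$ regime with uniform tunnelling

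Consider Eq. (7) on a ring of $M$ sites, with $M$ divisible by four. It commutes with the one-site translation $T$. This operator permutes the four ordered patterns $(\downarrow\downarrow\uparrow\uparrow)$ cyclically. It multiplies the order parameter

$$
\mathcal M=\sum_k e^{\mathrm i\pi k/2}\sigma_k^z
$$

by a primitive fourth root of unity. Hence $T$ is the symmetry operator sought in Ref. [4], and the broken group is $\mathbb Z_4$.

This fact constrains the spectrum. Conjugation by $(-1)^{\sum_is_is_{i+1}}$, which commutes with $T$, makes every flip amplitude in Eq. (7) negative. Every allowed configuration is connected by flips to the all-down state. By the Perron–Frobenius theorem, the ground state $|0\rangle$ is unique, real and translation invariant. Denote its energy by $E_0$.

The structure factor of Ref. [4] is $S_{\pi/2}=\langle\mathcal M^\dagger\mathcal M\rangle$. We use $\mathcal M|0\rangle$ and $\mathcal M^\dagger|0\rangle$ as trial states, in the manner of Horsch and von der Linden [15]. They carry momenta $\pm\pi/2$ and are complex conjugates, so they have equal norms and energies.

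Let $h_k$ be the flip term on site $k$. It anticommutes with $\sigma_k^z$, commutes with every other $\sigma^z$, and has norm at most $6\sqrt2$. Therefore

$$
2\big\langle\mathcal M^\dagger(H^0_{\rm s}-E_0)\mathcal M\big\rangle=\big\langle[\mathcal M^\dagger,[H^0_{\rm s},\mathcal M]]\big\rangle=-4\sum_k\langle h_k\rangle\le24\sqrt2\,M .
$$

For every $\delta$ and $M$, the lowest excitation energy at momentum $\pm\pi/2$ thus obeys

$$
\omega(\pm\pi/2)\le\frac{12\sqrt2\,M}{S_{\pi/2}} . \tag{21}
$$

If $S_{\pi/2}/M\to\infty$, the chain is gapless at these momenta.

Now suppose that a unitary conformal theory describes the low-energy spectrum. By this we mean that its states account for all excitations with $\omega\to0$, and that $T$ acts on them as a continuum translation times an internal symmetry. The continuum momentum is at most of order $\omega$. Gapless excitations then occur only at momenta $k$ for which $e^{\mathrm ik}$ is an eigenvalue of that internal symmetry.

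For $c<1$, the internal symmetry group is trivial, $\mathbb Z_2$ or $S_3$ [16]. None of these has an element of order four. Taking $M$ divisible by twelve, so that the ring is untwisted, the only possible gapless momenta are $0$, $\pi$ and $\pm2\pi/3$. We conclude:

*At any $\delta$ for which $S_{\pi/2}/M\to\infty$, the model (7) is not described by a unitary conformal theory with $c<1$.*

In particular, the findings $c=7/10$ and $S_{\pi/2}\sim M^{37/20}$ of Ref. [4] cannot both hold asymptotically. The alternative $c=4/5$ considered in Ref. [5] is excluded for the period-four transition as well.

### B. $E=U/2$ regime with weak links

For $r\ll1$ only translations by whole cells remain, and this obstruction disappears. Part 2 of the Appendix shows that, for every $\nu\ge1$,

$$
-V/w<3.24\quad\text{at }x=0.36,\qquad -V/w>4.6\quad\text{at }x=\tfrac12 . \tag{22}
$$

By continuity there is an $x_t\in(0.36,\tfrac12)$ at which $V/w=-\varphi^{5/2}$. Since $\Delta$ depends linearly on $\delta'$, the second condition in Eq. (20) can then be met. *The two-site resonance therefore has an exact tricritical Ising point at every integer filling.*

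At unit filling, Eq. (17) becomes

$$
-\frac Vw=\frac{147+452x+379x^2+160x^3-80x^4-12x^5+4x^6}{2(1-x^2)(2-x)(3-x)(17-2x^2)} . \tag{23}
$$

On $(0,1)$ the numerator is positive and increasing, and the denominator is positive and decreasing. The root $x_t\approx0.3948$ is thus unique, and the tricritical point lies at

$$
\mu\approx0.1052\,U,\qquad U-2E\approx\frac{2.369\,J_1^2-50.4\,J_2^2}{U}. \tag{24}
$$

For $x_t<x<1$ the transition is first order. By Eqs. (11) and (19) it lies at

$$
2\delta'=\frac{w^2}{V}-V-\varepsilon_{AP}-\varepsilon_{PQ}-\varepsilon_{QA}+3\varepsilon_{AA}. \tag{25}
$$

This range includes the small offsets, $x\to\tfrac12$, used in Refs. [4,5].

### C. $E=5U/2$ regime

With the couplings (18), the first condition in Eq. (20) reads $p(16+5p)=K(1-p)$, where $K=10\sqrt6\,\varphi^{5/2}$. Its only root in $(0,1)$ is

$$
p_t=\frac{\sqrt{(K+16)^2+20K}-K-16}{10}\approx0.8030 . \tag{26}
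$$

For $p\ge p_t$ the transition lies at

$$
\delta=\frac{p(16+5p)}{60}-\frac{10(1-p)^2}{p(16+5p)}-\frac{103}{60}+\frac{13p}{6}-\frac{p^2}{4}. \tag{27}
$$

It is first order for $p>p_t$ and tricritical at $p=p_t$. *The chain with uniform tunnelling and unit filling therefore has an exact tricritical Ising point*, located at

$$
E-\mu\approx U+2.155\,J,\qquad 2\mu\approx3U+5.710\,J-0.106\,J^2/U . \tag{28}
$$

The only small parameter in this construction is $J/U$.

### D. Broken symmetry and corrections

At both tricritical points the relevant symmetry is the translation $G=T^2$ by one cell. It exchanges the two ordered states and reverses the order parameter $\sum_j(-1)^jd_j$. In the golden chain, the two spin fields, with dimensions $3/40$ and $7/8$, carry cell momentum $\pi$, and the other primary fields carry momentum zero [8]. Thus $G$ acts as the $\mathbb Z_2$ symmetry of the tricritical theory. In the weak-link regime $\mathcal M=2(1+\mathrm i)\sum_j(-1)^jd_j$, so the order parameter of Ref. [4] applies there unchanged.

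Reversing the sign of $H_{\rm d}$ maps the point (20) to the integrable three-state Potts point $V/w=+\varphi^{5/2}$ [6,8]. At the same parameters, the top of the dimer band is therefore critical with $c=4/5$.

For small but nonzero expansion parameters we have only the usual renormalization-group argument. Higher orders add local, real, $G$-invariant terms. These can generate just two relevant fields, with dimensions $1/5$ and $6/5$, and $E$ and $\mu$ supply two independent couplings. We therefore expect the corrections to shift the tricritical points without removing them. The results above do not depend on this expectation.

## V. Summary and outlook

We have reduced two resonances of the tilted superlattice to the hard-boson chain with a tunable attraction. Each contains a golden-chain point whose position, central charge and broken symmetry are known analytically, together with an exact first-order line. We have also shown that the model of Refs. [4,5] breaks a $\mathbb Z_4$ symmetry, which excludes a tricritical Ising description of its period-four transition.

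We have not determined what that transition is. The known possibilities for period-four order include an Ashkin–Teller transition with $c=1$, a chiral transition, an intermediate phase and a first-order transition [17]. At the same offset we find a first-order transition for $r\to0$, but this does not decide the case $r=1$.

The energy scales at the tricritical points are small. We have $w\approx16\,J_2^2/U$ at the point (24) and $w\approx0.08\,J^2/U$ at the point (28). An experiment would benefit from larger tunnelling, and the exact points provide starting values for following tricriticality numerically into that regime.

## Appendix: Inequalities for arbitrary filling

### 1. Ground states of the decoupled cells

Each sublattice conserves its particle number, so $\sum_j(n_{2j+1}-n_{2j})=0$. It is therefore enough to find an $\alpha$ such that $f(a,b)+\alpha(b-a)>0$ for all $a\ne b$ in $\{\nu-1,\nu,\nu+1\}$. For $k=\nu$ or $\nu+1$, Eq. (13) gives

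$$
\begin{aligned}
f(k-1,k)&=-\gamma k^2+\frac1{2-x},\qquad \gamma=\frac{2}{x(2-x)}-g,\\
f(k,k-1)&=\Big[g+\frac2{x(2+x)}\Big]k^2+\frac1{2+x},\\
f(\nu\pm1,\nu\mp1)&=g(q+1)+\frac{2q}{(1\pm x)(3\pm x)}+\frac2{3\pm x}.
\end{aligned}
$$

The function $\gamma$ decreases on $(0,1)$ and vanishes at $x=\tfrac12$. For $x\ge\tfrac12$ we can thus take $\alpha=0$.

For $0.36\le x\le\tfrac12$ we have $\gamma<1.09$, $g>2.29$ and $1/(2-x)>0.6$. Take $\alpha=1.09(\nu+1)^2-0.6$. The cases $b>a$ follow at once. The remaining cases are

$$
\begin{aligned}
f(k,k-1)-\alpha&>2.8\nu^2-2.18\nu-0.09>0,\\
f(\nu+1,\nu-1)-2\alpha&>0.49\nu^2-1.69\nu+1.88>0,
\end{aligned}
$$

where the last quadratic has negative discriminant. The terms in $\alpha$ cancel in $D_1$ and $D_2$, so both are positive. Hence $w>0$, and $V/w$ is continuous on $[0.36,1)$.

### 2. Proof of Eq. (22)

We use $q\ge2$ and $(2\nu+1)^2=4q+1$.

At $x=0.36$ we have $X=12q+9.4816$ and $9.67<Y/(2\nu+1)<9.672$. Since $X>3(4q+1)$, it follows that $(2\nu+1)Y/X<3.224$. Equation (17) then gives

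$$
\rho_1<2.125+\frac{1.05}{q}.
$$

At the same point $0<v<5.42q+1.392<5.5(q+xy)$ and $Y^2>25X$. Also $x^2/[2(4-x^2)]<0.0168$. Therefore

$$
\rho_2<0.0924\Big(12-\frac{15}{q}\Big)<1.11-\frac{1.38}{q},
$$

and $\rho_1+\rho_2<3.24$.

At $x=\tfrac12$ we have $\rho_1=3$ and $v=(192q+64)/35>5(q+\tfrac14)$. Here $X=12q+9$ and $Y^2=36(4q+1)<12X$, so $X-Y^2/X>12q-3>10q$. Hence $\rho_2>50/30$ and $\rho_1+\rho_2>4.6$.

## References

[1] S. Sachdev, K. Sengupta, and S. M. Girvin, Phys. Rev. B **66**, 075128 (2002).

[2] J. Simon *et al.*, Nature **472**, 307 (2011).

[3] F. Meinert *et al.*, Science **344**, 1259 (2014).

[4] A. S. Buyskikh, L. Tagliacozzo, D. Schuricht, C. A. Hooley, D. Pekker, and A. J. Daley, Phys. Rev. A **100**, 023627 (2019), arXiv:1811.06998.

[5] A. S. Buyskikh *et al.*, Phys. Rev. Lett. **123**, 090401 (2019), arXiv:1811.06995.

[6] P. Fendley, K. Sengupta, and S. Sachdev, Phys. Rev. B **69**, 075106 (2004), Eqs. (3)–(8).

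[7] D. A. Huse, Phys. Rev. Lett. **49**, 1121 (1982); R. J. Baxter and P. A. Pearce, J. Phys. A **16**, 2239 (1983).

[8] A. Feiguin, S. Trebst, A. W. W. Ludwig, M. Troyer, A. Kitaev, Z. Wang, and M. H. Freedman, Phys. Rev. Lett. **98**, 160409 (2007).

[9] N. Chepiga and F. Mila, SciPost Phys. **6**, 033 (2019).

[10] K. Sugimoto, S. Ejima, F. Lange, and H. Fehske, Phys. Rev. A **99**, 012122 (2019), arXiv:1812.03489.

[11] K. Slagle *et al.*, Phys. Rev. B **104**, 235109 (2021); C. Li *et al.*, arXiv:2407.08194.

[12] X. Sun *et al.*, "Experimental observation of conformal field theory spectra," arXiv:2601.16275.

[13] S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. (N.Y.) **326**, 2793 (2011).

[14] B. Yang *et al.*, Nature **587**, 392 (2020).

[15] P. Horsch and W. von der Linden, Z. Phys. B **72**, 181 (1988).

[16] P. Ruelle and O. Verhoeven, Nucl. Phys. B **535**, 650 (1998), arXiv:hep-th/9803129.

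[17] D. A. Huse and M. E. Fisher, Phys. Rev. Lett. **49**, 793 (1982); B. E. Lüscher, F. Mila, and N. Chepiga, arXiv:2308.07144.
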